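\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}{Definition}
\newtheorem{qstn}{Question}
\newtheorem*{thmA}{Theorem \ref{exists}}
\newtheorem*{thmB}{Theorem \ref{tri}}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\sF}{\mathcal{F}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Li}{\mathbb{L}}
\newcommand{\thry}[1]{\mathsf{#1}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title{Maximal independent families from determinacy}
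\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove from the axiom of determinacy that there is a maximal independent
family of cardinality continuum on the Vitali quotient $\R/E_0$. We then
determine exactly where such families occur: under
$\thry{AD}^++\thry{DC}+V=L(\wp(\R))$, a set carries an infinite maximal
independent family if and only if it cannot be linearly ordered. As an
application, determinacy gives a dense irresolvable subspace of the Cantor cube
$2^{\R}$. The base theory is $\thry{ZF}$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\setcounter{subsection}{-1}
\subsection{Some Background}
A family of subsets of a set $X$ is independent if all of its finite boolean
combinations are infinite. Maximal independent families are normally obtained
from Zorn's lemma, and on $\omega$ they are incompatible with the regularity
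properties of sets of reals.\footnote{Throughout, $\R=2^\omega$, $N_s$ is the
basic open set determined by $s$, and $E_0$ is eventual equality.} Miller
\cite{miller} showed by a category argument that none is analytic, and Brendle,
Fischer, and Khomskii \cite{bfk} studied the higher projective levels. By work
of He, Luo, and Zhang \cite{hlz}, each of the Baire property, Lebesgue
measurability, and the Ramsey property excludes them.

Maximal almost disjoint families have a parallel history. Neeman and Norwood
\cite{nn} ruled them out on $\omega$ under $\thry{AD}^+$. Chan, Jackson, and
Trang then considered uncountable cardinals, and found that in $L(\R)$ such
families reappear at cofinalities $\ge\Theta$; see the account in \cite{bt}.
Those examples are built in $\thry{HOD}$ using choice. Bahrke and Trang showed
that independent families do not reappear in this way. To state their theorem
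we fix some notation.

\begin{defn}
For a set $Z$, let $\Fn(Z)$ be the set of finite partial functions from $Z$ to
$2$; we call these conditions. For $\sF\subseteq\wp(X)$ and $p\in\Fn(\sF)$ let
$$\bb(p)=\{x\in X:(\forall a\in\dom p)(x\in a\leftrightarrow p(a)=1)\}.$$
Given an ideal $\sJ$ on $X$, the family $\sF$ is $\sJ$-independent if no
$\bb(p)$ is in $\sJ$. It is maximal if no larger family is $\sJ$-independent.
We omit $\sJ$ when it is the ideal of finite sets.
\end{defn}

\begin{thm*}[Bahrke, Trang \cite{bt}]
Assume $\thry{AD}^++V=L(\wp(\R))$. No cardinal $\kappa$ carries an infinite
maximal $\sJ$-independent family with $\sJ$ an $\omega_1$-complete ideal. When
$\mathrm{cf}(\kappa)=\omega$ the same holds for all $\sJ$ between the bounded
ideal and $[\kappa]^{<\kappa}$.
\end{thm*}

\subsection{Leaving the Ordinals}
These results suggest that determinacy forbids infinite maximal independent
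families altogether. Our main theorem is that it produces them.

\begin{thmA}
Assume $\thry{AD}$. There is a maximal independent family of cardinality $|\R|$
on $\R/E_0$, and on every set into which $\R/E_0$ injects.
\end{thmA}

Independence here is in the classical sense, and maximality is among all
subsets of the underlying set. No form of choice is used. The family is
explicitly defined, and determinacy takes the place of Zorn's lemma in showing
that it is maximal.

In the natural models of determinacy this is the only way in which such a
family can arise. We obtain the following description, which covers all sets.

\begin{thmB}
Assume $\thry{AD}^++\thry{DC}+V=L(\wp(\R))$ and let $X$ be a set.
\begin{enumerate}
\item $X$ carries an infinite maximal independent family if and only if $X$ is
not linearly orderable.
\item $X$ carries an infinite maximal $\sJ$-independent family for some ideal
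$\sJ$ if and only if $X$ is not well-orderable.
\item If $X$ is linearly orderable and $\sF$ is an infinite maximal
$\sJ$-independent family on $X$, then $\sF$ is well-orderable and some member
of $\sJ$ is not.
\end{enumerate}
\end{thmB}

The hypotheses hold in $L(\R)$ whenever it satisfies $\thry{AD}$. Unlike the
theorem of Bahrke and Trang, theorem \ref{tri} assumes $\thry{DC}$. On the
topological side, corollary \ref{top} gives a dense irresolvable subspace of
$2^\R$, although no cube with a well-ordered infinite index set has one.

The construction draws on several earlier ideas. Martin's cone theorem
\cite{martin} is the prototype of a maximal object obtained from determinacy,
and games have been used to put ultrafilters on other quotients of the reals;
see Marks \cite{marks}. Our game is a relative of the Banach--Mazur game. It is
played on the integers, but it behaves as if the players were building a Cohen
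generic subset of $\R$. To pass from the game to a maximal family we use
Kunen's device \cite{kunen} of removing small sets from the generators. In the
proof of theorem \ref{tri} we use the density ideal and dense maximality, which
come from Shelah \cite{shelah}, and we adapt an argument of \cite{bt}.

\section{Determinacy and Linear Orders}

We collect the results which will be quoted. None of them is needed for theorem
\ref{exists}. The first is standard.

\begin{fact}\label{baire}
Under $\thry{AD}$, every set of reals has the Baire property, every
well-orderable set of reals is countable, and every well-ordered union of
meagre sets is meagre.
\end{fact}

\begin{fact}[Miller \cite{miller}; see \cite{bt} for a proof]\label{ad}
A subset of $\wp(\omega)$ which is comeagre in some nonempty open set includes
a perfect almost disjoint family.
\end{fact}

The next fact extends a theorem of Hjorth \cite{hjorth} about $L(\R)$.

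\begin{fact}[Caicedo, Ketchersid \cite{ck}]\label{dich}
Assume $\thry{AD}^++V=L(\wp(\R))$ and let $X$ be a set. If $X$ is not
well-orderable then $\R$ injects into $X$. If $X$ is not linearly orderable
then $\R/E_0$ injects into $X$. If $X$ is linearly orderable then $X$ injects
into $\wp(\kappa)$ for some ordinal $\kappa$.
\end{fact}

An $\infty$-Borel code for $R\subseteq\R$ is a pair $\langle c,\varphi\rangle$,
with $c$ a set of ordinals and $\varphi$ a formula, such that
$R=\{r:L[c,r]\vDash\varphi(c,r)\}$.

\begin{fact}[Woodin; see \cite{ck}]\label{codes}
Assume $\thry{AD}^++V=L(\wp(\R))$. Every set is ordinal definable from a set of
ordinals. If $T$ is a set of ordinals, then every $\thry{OD}_T$ set of reals
has an $\thry{OD}_T$ $\infty$-Borel code.
\end{fact}

\section{The Listing Game}

In this section we work in $\thry{ZF}$. We begin with the set on which the
family will be built.

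\begin{defn}
A list is a sequence $z\in(\R\times2)^\omega$ whose set of entries is a partial
function $f_z$ from $\R$ to $2$. Entries may be repeated. Two lists are
equivalent if one is obtained from the other by permuting finitely many
entries, and $\Li$ is the set of equivalence classes. For $x\in\Li$ let
$f_x=f_z$, where $z$ is any member of $x$. For $p\in\Fn(\R)$ let
$[p]=\{x\in\Li:p\subseteq f_x\}$.
\end{defn}

The equivalence of lists is hyperfinite, so the following is an instance of a
theorem of Dougherty, Jackson, and Kechris \cite{djk}. We give the injection
directly.

\begin{lem}\label{inject}
$\Li$ injects into $\R/E_0$.
\end{lem}
\begin{proof}
Fix a linear order on $\R\times 2$, and let $z^n$ be the list $z$ with its
first $n$ entries sorted. For $n\ge1$ let $\pi_n(z)$ be the lexicographically
least permutation of $n$ which carries $z^{n-1}$ to $z^n$. Let $e_n(z)$ consist
of $\pi_n(z)$ together with the first $n$ entries of $z^n$, each real being cut
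down to its first $n$ bits. So $e_n(z)\in V_\omega$.

If $z$ and $w$ differ by a permutation of their first $m$ entries, then
$z^n=w^n$ for $n\ge m$, and so $e_n(z)=e_n(w)$ for $n>m$. Conversely, suppose
that $e_n(z)=e_n(w)$ for all $n>m$. Undoing $\pi_n,\dots,\pi_{m+1}$ shows that
the first $n$ entries of $z^m$ and $w^m$ agree when cut down to $n$ bits. As
$n$ is arbitrary, $z^m=w^m$. Thus $z$ and $w$ are equivalent exactly when the
graphs of $n\mapsto e_n(z)$ and $n\mapsto e_n(w)$ have finite symmetric
difference. These graphs are subsets of the countable set
$\omega\times V_\omega$.
\end{proof}

In the game, two players write a list together, one bit at a time.

\begin{defn}
For $A\subseteq\Li$ the game $G(A)$ is played by \textup{I} and \textup{II} in
rounds $n=0,1,\dots$. Before round $n$ there is a finite sequence of slots.
Each slot has an owner, a colour in $2$, and a string in $2^n$. One of the
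players has the lead. At the start there are no slots and \textup{I} has the
lead. Round $n$ has three steps.
\begin{enumerate}
\item The player without the lead adds one bit to the string of each slot he
owns.
\item The leader does the same. He may then open finitely many new slots at the
end of the sequence. He owns these, and he chooses their colours and their
strings in $2^{n+1}$, subject to the rule that any two slots with the same
string must have the same colour.
\item If the leader has opened a slot in this round, he may hand the lead to
his opponent.
\end{enumerate}
A player who keeps the lead forever loses. If the lead changes infinitely often
the run is complete, and the limits of the strings, together with the colours,
form a list. The class of this list is the outcome of the run, and \textup{I}
wins if and only if the outcome is in $A$.
\end{defn}

Adding bits never violates the rule on colours. Also, the leader can always
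open a slot with any prescribed string, by choosing a suitable colour. At each
move there is a nonempty countable set of options, so $G(A)$ can be coded as a
game on $\omega$ and strategies can be coded as reals.

\begin{defn}
A strategy $\tau$ for \textup{II} is fair if there is no run following $\tau$
in which \textup{II} keeps the lead forever. $\Out(\tau)\subseteq\Li$ is the
set of outcomes of complete runs following $\tau$.
\end{defn}

These notions do not depend on $A$. The first of our two lemmas will give
independence.

\begin{lem}\label{meet}
If $p\in\Fn(\R)$ and $\tau_0,\dots,\tau_{k-1}$ are fair, then
$[p]\cap\bigcap_{j<k}\Out(\tau_j)\ne\emptyset$.
\end{lem}
\begin{proof}
We may assume that $p\neq\emptyset$ and, repeating a strategy, that $k\ge2$. We
play as I in $k$ runs at once, facing $\tau_j$ in run $j$. We open nothing
until a round $n$ such that the strings $r\res(n+1)$, for $r\in\dom p$, are
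distinct. In that round we open, in every run and in the same order, a slot
with string $r\res(n+1)$ and colour $p(r)$ for each $r\in\dom p$. We will go on
writing $r$ in this slot. We hand over the lead in run $0$ only.

The following will hold before each later round. The $k$ sequences of slots are
identical apart from ownership. Each slot other than those for $p$ is owned by
II in exactly one run. There is exactly one run $j$ in which II has the lead.

The round is played as follows. In each run $i\ne j$, the strategy $\tau_i$
moves first and extends its slots. We now know the next bit of every slot which
we own in run $j$, and we play these bits there. Then $\tau_j$ extends its
slots, perhaps opens new ones, and perhaps hands over the lead. Finally, in
each run $i\neq j$ we copy the remaining bits and open copies of the new slots.
This is legal because it was legal in run $j$. If $\tau_j$ has handed over the
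lead then there was a new slot, and we hand over the lead in run $j+1\bmod k$.

By fairness each $\tau_j$ returns the lead whenever it receives it. So all $k$
runs are complete. They produce the same list $z$, and $p\subseteq f_z$.
\end{proof}

The second lemma will give maximality. It says that the advantage of moving
first amounts to fixing the colours of finitely many reals.

\begin{lem}\label{convert}
If \textup{I} has a winning strategy in $G(A)$, then there are $p\in\Fn(\R)$
and a fair $\tau$ such that $[p]\cap\Out(\tau)\subseteq A$.
\end{lem}
\begin{proof}
Let $\sigma$ be the winning strategy. The \emph{idle run} is the run following
$\sigma$ in which II never opens a slot. Since $\sigma$ is winning, it hands
over the lead in some round $m$ of the idle run. From then on it only extends
its finitely many slots. Let $c_0,\dots,c_{l-1}$ be the reals which it writes
in them, and let $p(c_i)$ be the colour of the $i$th slot. By the rule on
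colours, $p$ is a function.

We describe how $\tau$ plays in a run, which we call the \emph{real run}.
Player II has no choice to make until I hands over the lead, say in round $m'$.
Let $n=\max(m,m')+1$. The strategy $\tau$ opens nothing before round $n$. After
I has moved in round $n$ there are two cases.

\emph{Case 1: for some $i<l$, a slot of the real run has string
$c_i\res(n+1)$ and colour $1-p(c_i)$.} Take the least such $i$. Then $\tau$
opens a slot with that string and that colour, writes $c_i$ in it from then on,
and hands over the lead. Whenever it regains the lead it opens a duplicate of
the first slot and hands the lead back. If the run is complete, its outcome $x$
has $f_x(c_i)\ne p(c_i)$, so $x\notin[p]$.

\emph{Case 2: otherwise.} Now $\tau$ also plays as II in an \emph{auxiliary
run} against $\sigma$. This run agrees with the idle run up to and including
the move of $\sigma$ in round $n$. Player II has the lead in both runs, and
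finishes round $n$ in each of them by opening copies of the slots which I owns
in the other. This is legal because case 1 fails. At least one slot is opened
in each run. Player II hands over the lead in the auxiliary run and keeps it in
the real run.

The two sequences of slots now differ only in the order of two initial blocks.
Each slot is owned by I in exactly one run, and I has the lead in exactly one
run. In every later round, I moves first in the run where II leads. Player II
copies these bits into the other run, where he has to move first. He then
copies the reply of I, including any new slots, back into the first run. If in
that reply I hands over the lead, then II hands over the lead in the first run.
This preserves the situation just described, and it defines $\tau$.

If $\tau$ kept the lead forever in the real run, then $\sigma$ would keep it
forever in the auxiliary run and lose. So $\tau$ is fair. If the real run is
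complete then so is the auxiliary run, and their lists differ by a finite
permutation. They therefore have the same outcome, which is in $A$ because
$\sigma$ is winning.
\end{proof}

\section{A Maximal Independent Family}

Fix a map $r\mapsto\tau_r$ from $\R$ onto the set of fair strategies which
takes each value infinitely often. For $r\in\R$ let
$$a_r=\{x\in\Out(\tau_r):\langle r,1\rangle\in f_x\}.$$
In this section conditions are members of $\Fn(\R)$, and $\bb(p)$ is the
corresponding boolean combination of the sets $a_r$.

\begin{prop}\label{family}
Every $\bb(p)$ is infinite. Under $\thry{AD}$, for every $A\subseteq\Li$ and
every $p$ there is a $q\supseteq p$ such that $\bb(q)\subseteq A$ or
$\bb(q)\cap A=\emptyset$.
\end{prop}
\begin{proof}
The set $\bb(p)$ includes $[p]\cap\bigcap\{\Out(\tau_r):r\in\dom p\}$, so it is
nonempty by lemma \ref{meet}. Applying this to the extensions of $p$, we see
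that $\bb(p)$ includes arbitrarily many disjoint nonempty sets. So it is
infinite.

Now fix $A$ and $p$. We first find $p'\supseteq p$ and a fair $\tau$ such that
$[p']\cap\Out(\tau)$ is included in $A$ or disjoint from $A$. If II has a
winning strategy $\tau$ in $G(A\cap[p])$, then $\tau$ is fair and we take
$p'=p$. Otherwise I has a winning strategy, and lemma \ref{convert} gives $p''$
and a fair $\tau$ with $[p'']\cap\Out(\tau)\subseteq A\cap[p]$. The left side
is nonempty by lemma \ref{meet}, so $p''$ is compatible with $p$, and we take
$p'=p\cup p''$.

It remains to find $q\supseteq p'$ with $\bb(q)\subseteq[p']\cap\Out(\tau)$.
For each real $r$ there is a fair strategy $\upsilon_r$ all of whose outcomes
$x$ have $r\in\dom f_x$: it opens a slot for $r$ at the first opportunity, with
the least legal colour, and it always returns the lead at once. Consider the
finite set of strategies
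$$\Gamma=\{\tau\}\cup\{\tau_r,\upsilon_r:r\in\dom p'\}.$$
For each $\gamma\in\Gamma$ pick $r_\gamma\notin\dom p'$ with
$\tau_{r_\gamma}=\gamma$, and let
$q=p'\cup\{\langle r_\gamma,1\rangle:\gamma\in\Gamma\}$.

Let $x\in\bb(q)$. Then $x\in a_{r_\gamma}\subseteq\Out(\gamma)$ for every
$\gamma\in\Gamma$, and in particular $x\in\Out(\tau)$. Let $r\in\dom p'$. Since
$x\in\Out(\upsilon_r)$, the value $f_x(r)$ is defined. Since
$x\in\Out(\tau_r)$, this value is $1$ if and only if $x\in a_r$, that is, if
and only if $p'(r)=1$. Hence $x\in[p']$.
\end{proof}

\begin{thm}\label{exists}
Assume $\thry{AD}$. There is a maximal independent family of cardinality $|\R|$
on $\R/E_0$, and on every set into which $\R/E_0$ injects.
\end{thm}
\begin{proof}
By lemma \ref{inject} it is enough to consider a set $X\supseteq\Li$. By
proposition \ref{family} the sets $a_r$ are distinct and
$\sF=\{a_r:r\in\R\}$ is an independent family on $X$. Let $A\subseteq X$. Apply
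the proposition to $A\cap\Li$ and a condition $p$ which takes the value $1$
somewhere. For the resulting $q$, the combination $\bb(q)$ is the same whether
it is computed in $X$ or in $\Li$. It is included in $A$ or disjoint from $A$,
so $A$ cannot be added to $\sF$ as a new member.
\end{proof}

\begin{remark}
The definition and the independence of $\sF$ do not use determinacy, and each
$A$ requires only one game. So by Borel determinacy it is a theorem of
$\thry{ZFC}$ that no $A\subseteq\Li$ whose set of lists is Borel can be added
to $\sF$.
\end{remark}

\section{Linearly Orderable Sets}

We turn to the converse. Throughout this section we assume
$\thry{AD}+\thry{DC}$. As usual, $A\subseteq_\sJ B$ means $A\setminus B\in\sJ$.

\begin{defn}
Let $\sF$ be $\sJ$-independent on $X$. A condition $p\in\Fn(\sF)$ decides
$A\subseteq X$ if $\bb(p)\subseteq_\sJ A$ or
$\bb(p)\subseteq_\sJ X\setminus A$. The family is densely maximal if for every
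$A$ the conditions deciding $A$ are dense. Its density ideal is
$$\mathsf{id}_\sJ(\sF)=\{A\subseteq X:(\forall p)(\exists q\supseteq p)
(\bb(q)\cap A\in\sJ)\}.$$
\end{defn}

Note that $\sF$ is maximal exactly when every set is decided by some condition.
The density ideal includes $\sJ$ and contains no $\bb(p)$.

We will use the following form of the countable chain condition. If
$D\subseteq\Fn(\sF)$ is dense, then by closing off in $\omega$ steps, using
$\thry{DC}$, we find a countable $S\subseteq\sF$ such that $D\cap\Fn(S)$ is
dense in $\Fn(S)$. A maximal antichain of $D\cap\Fn(S)$ is then a countable
subset of $D$ which is a maximal antichain of $\Fn(\sF)$.

The first lemma is a standard reduction, as in \cite{shelah}.

\begin{lem}\label{local}
If $\sF$ is a maximal $\sJ$-independent family, then for some $p$ the family
$\{a\cap\bb(p):a\in\sF\setminus\dom p\}$ is densely maximal on $\bb(p)$ with
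respect to $\sJ\cap\wp(\bb(p))$.
\end{lem}
\begin{proof}
Otherwise, for densely many $p$ there is a set which no extension of $p$
decides. Take a countable maximal antichain of such conditions $p_n$, with
corresponding sets $A_n$. The sets $\bb(p_n)$ are disjoint. Some $q$ decides
$\bigcup_n(A_n\cap\bb(p_n))$, and $q$ is compatible with some $p_n$. Then
$q\cup p_n$ decides $A_n$, a contradiction.
\end{proof}

Until the end of lemma \ref{fubini}, fix a densely maximal $\sJ$-independent
family $\sF$ on $X$ and let $\sI=\mathsf{id}_\sJ(\sF)$. The words
\emph{positive} and \emph{almost everywhere} (a.e.) refer to $\sI$. Two
properties follow directly from the definitions.
\begin{enumerate}
\item[(a)] If $A\cap\bb(p)$ is positive, then $\bb(q)\subseteq_\sJ A$ for some
$q\supseteq p$.
\item[(b)] If $A\cap\bb(p)\in\sI$ for all $p$ in a predense set, then
$A\in\sI$.
\end{enumerate}

The next proof adapts the main argument of \cite{bt}, which goes back to
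\cite{miller}. We replace its use of forcing and $\Delta$-systems by counting.

\begin{lem}\label{complete}
$\sI$ is closed under countable unions.
\end{lem}
\begin{proof}
Otherwise there are disjoint sets $A_n\in\sI$ and a condition $p$ such that
$\bb(p)\subseteq_\sJ\bigcup_nA_n$. For $y\subseteq\omega$ let
$\Sigma(y)=\bigcup_{n\in y}A_n$. Say that $q\supseteq p$ is a witness for $y$
if $\bb(q)\subseteq_\sJ\Sigma(y)$. By dense maximality, for every $y$ either
$y$ or $\omega\setminus y$ has a witness. So the set of $y$ with a witness is
nonmeagre, and by facts \ref{baire} and \ref{ad} it includes a perfect almost
disjoint family $P$.

Witnesses $q,q'$ for distinct $y,y'\in P$ are incompatible, since otherwise
$\bb(q\cup q')\subseteq_\sJ\Sigma(y\cap y')\in\sI$. Finitely many pairwise
incompatible conditions of size at most $k$ determine disjoint subsets of a
finite cube, each of relative size at least $2^{-k}$. Hence at most $2^k$
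members of $P$ have a witness of size at most $k$. So $P$ is countable, a
contradiction.
\end{proof}

\begin{defn}
A countable $S\subseteq\sF$ supports $A\subseteq X$ if the conditions
$p\in\Fn(S)$ with $\bb(p)\subseteq_\sI A$ or
$\bb(p)\subseteq_\sI X\setminus A$ are dense in $\Fn(S)$.
\end{defn}

\begin{lem}\label{support}
Any countably many subsets of $X$ have a common support. The sets supported by
$S$ form a $\sigma$-algebra which contains no member of $\sF\setminus S$. If
$S$ supports a positive set $A$, then $\bb(p)\subseteq_\sI A$ for some
$p\in\Fn(S)$.
\end{lem}
\begin{proof}
Each set has a support by dense maximality and the chain condition, and a
countable superset of a support is a support. This gives the first claim.

Closure under complements is clear. Suppose that $S$ supports each $A_n$, and
let $p\in\Fn(S)$. If some extension $q\in\Fn(S)$ of $p$ has
$\bb(q)\subseteq_\sI A_n$ for some $n$, then
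$\bb(q)\subseteq_\sI\bigcup_nA_n$. If not, then $\bb(p)\cap A_n\in\sI$ for all
$n$ by (b), and so $\bb(p)\cap\bigcup_nA_n\in\sI$ by lemma \ref{complete}. Thus
$S$ supports the union.

If $a\in\sF\setminus S$ and $p\in\Fn(S)$, then $\bb(p)\cap a$ and
$\bb(p)\setminus a$ are both boolean combinations, so $S$ does not support $a$.
The last claim follows from (b).
\end{proof}

We next show that a single well-ordered sequence accounts for all
ordinal-valued functions on $X$. This is the familiar construction of canonical
functions for a saturated ideal. We include it to check that $\thry{DC}$
suffices.

\begin{lem}\label{canonical}
There is a sequence $\langle\sG_\xi:\xi\in\thry{On}\rangle$ of nonempty sets of
functions $X\to\thry{On}$ such that:
\begin{enumerate}
\item any two members of $\sG_\xi$ agree a.e.;
\item if $E$ is positive and $h:E\to\thry{On}$, then for some $\xi$ the
function $h$ agrees with a member of $\sG_\xi$ on a positive set.
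\end{enumerate}
\end{lem}
\begin{proof}
Let $\sH$ be a nonempty set of functions $X\to\thry{On}$ which is closed under
pointwise minima of countable subsets. We claim that $\sH$ has an a.e.\ least
member. Call $p$ good if some member of $\sH$ is a.e.\ least on $\bb(p)$.

Suppose that no extension of $p$ is good, and let $h\in\sH$. By (a), for
densely many $q\supseteq p$ there is an $h'\in\sH$ with $h'<h$ a.e.\ on
$\bb(q)$. Take countably many such $q$ which are predense below $p$. By (b),
the minimum of corresponding functions $h'$ is a member of $\sH$ which is less
than $h$ a.e.\ on $\bb(p)$. Repeating this with $\thry{DC}$ and using lemma
\ref{complete}, we obtain an infinite descending sequence of ordinals at some
point of $\bb(p)$. So the good conditions are dense. Take a countable predense
set of them. By (b), the minimum of their witnesses is a.e.\ least in $\sH$.
This proves the claim.

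Now define $\sH_\xi$ and $\sG_\xi$ by recursion. Let $\sH_\xi$ be the set of
$h:X\to\xi+1$ such that $h>g$ a.e.\ whenever $\eta<\xi$ and $g\in\sG_\eta$. It
contains the constant function $\xi$, and by lemma \ref{complete} it is closed
under countable minima. Let $\sG_\xi$ be the set of its a.e.\ least members.
Then (1) holds.

Let $E$ and $h$ be as in (2). It is impossible that $h>g$ a.e.\ on $E$ for all
$\xi$ and all $g\in\sG_\xi$. Otherwise the ordinals would inject into the set
of a.e.\ classes of functions on $E$ bounded by $h$. So let $\xi$ be least such
that $E'=\{x\in E:h(x)\le g(x)\}$ is positive for some $g\in\sG_\xi$. The
function which equals $h$ on $E'$ and $g$ elsewhere belongs to $\sH_\xi$. Since
$g$ is a.e.\ least in $\sH_\xi$, we have $h=g$ a.e.\ on $E'$.
\end{proof}

This gives a Fubini property between $\sI$ and category.

\begin{lem}\label{fubini}
Let $\langle D^x_\eta:x\in X,\ \eta<\omega_1\rangle$ be a family of dense open
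subsets of $\R$. Then for comeagre many $r$,
$$\Big\{x:r\notin\bigcap_{\eta<\omega_1}D^x_\eta\Big\}\in\sI.$$
\end{lem}
\begin{proof}
Put $D^x_\eta=\R$ for $\eta\ge\omega_1$. Fix $\xi$ and $g\in\sG_\xi$. Let
$$C_r=\{x:r\notin D^x_{g(x)}\}\quad\text{and}\quad
M_\xi=\{r:C_r\text{ is positive}\}.$$
The set $M_\xi$ does not depend on the choice of $g$. We show that it is
meagre.

Let $S$ support all of the sets $B_s=\{x:N_s\subseteq D^x_{g(x)}\}$, for
$s\in2^{<\omega}$. Then $S$ supports
$C_r=X\setminus\bigcup_{s\subset r}B_s$. So by lemma \ref{support}, $M_\xi$ is
the union of the countably many sets
$$M_{\xi,p}=\{r:\bb(p)\subseteq_\sI C_r\},\qquad p\in\Fn(S).$$
Given $s$, we have $X=\bigcup_{t\supseteq s}B_t$. By lemma \ref{complete} there
is a $t\supseteq s$ such that $\bb(p)\cap B_t$ is positive, and then $N_t$ is
disjoint from $M_{\xi,p}$. So each $M_{\xi,p}$ is nowhere dense.

By fact \ref{baire}, $M=\bigcup_\xi M_\xi$ is meagre. Suppose that
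$E=\{x:r\notin\bigcap_\eta D^x_\eta\}$ is positive. For $x\in E$ let $h(x)$ be
the least $\eta$ with $r\notin D^x_\eta$. By lemma \ref{canonical}, $h$ agrees
on a positive set with a member of some $\sG_\xi$. Hence $r\in M$.
\end{proof}

A linear order on $X$ provides, at each point, a well-ordered family of dense
open sets to which this lemma applies.

\begin{prop}\label{wo}
Assume also $\thry{AD}^++V=L(\wp(\R))$. Every maximal $\sJ$-independent family
$\sF$ on a linearly orderable set $X$ is well-orderable.
\end{prop}
\begin{proof}
The reduction in lemma \ref{local} discards finitely many members of $\sF$ and
keeps the others distinct. So we may assume that $\sF$ is densely maximal.
Suppose that it is not well-orderable. By fact \ref{dich} there is an injection
$r\mapsto d_r$ of $\R$ into $\sF$, and we may assume that
$X\subseteq\wp(\kappa)$. By fact \ref{codes} the injection is ordinal definable
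from a set of ordinals $T$.

For $x\in X$ the set $R_x=\{r:x\in d_r\}$ is $\thry{OD}_{T,x}$, and $x$ is a
set of ordinals. By fact \ref{codes} again, we may let
$\langle c_x,\varphi_x\rangle$ be the least $\infty$-Borel code for $R_x$ in
the canonical well-order of $\thry{OD}_{T,x}$. Let $U_x$ be the union of those
$N_s$ such that, in Cohen forcing over $L[c_x]$, $s$ forces
$\varphi_x(\check c_x,\dot r)$, where $\dot r$ names the generic real. Let
$\langle D^x_\eta:\eta<\omega_1\rangle$ list the countably many dense open sets
coded in $L[c_x]$ in their order of construction, followed by copies of $\R$.
A real $r\in\bigcap_\eta D^x_\eta$ is Cohen generic over $L[c_x]$, so
$r\in R_x$ if and only if $r\in U_x$. By lemma \ref{fubini}, for comeagre many
$r$ we have
\begin{equation}
d_r\mathbin\triangle\{x:r\in U_x\}\in\sI.\tag{$\star$}
\end{equation}

Let $S$ support all of the sets $\{x:N_s\subseteq U_x\}$. Then $S$ supports
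$\{x:r\in U_x\}$ for every $r$. So it supports $d_r$ whenever $(\star)$ holds,
and for such $r$ lemma \ref{support} gives $d_r\in S$. This is impossible, as
$S$ is countable.
\end{proof}

The last step places no restriction on the underlying set.

\begin{prop}\label{large}
If $\sF$ is an infinite well-orderable maximal $\sJ$-independent family on a
set $X$, then some member of $\sJ$ is not well-orderable.
\end{prop}
\begin{proof}
Again we may assume that $\sF$ is densely maximal. Fix a countably infinite
$S\subseteq\sF$, and define $\pi:X\to2^S$ by letting $\pi(x)(a)=1$ if and only
if $x\in a$. The preimage of a nowhere dense set is in $\sI$ by the definition
of $\sI$. By lemma \ref{complete}, so is the preimage of a meagre set.

For $p\in\Fn(\sF\setminus S)$ let $Y_p=\pi[\bb(p)]$. If $Y_p\cap N_s$ were
meagre for some $s\in\Fn(S)$, we would have
$\bb(p\cup s)\subseteq\pi^{-1}[Y_p\cap N_s]\in\sI$. So by the Baire property
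$Y_p$ is comeagre. Since $\sF$ is well-orderable, fact \ref{baire} shows that
$Y=\bigcap_pY_p$ is comeagre.

Choose a nowhere dense perfect subset of each $Y\cap N_s$, and let $Q$ be the
union of these. Then $\pi^{-1}[Q]\in\sI$. So there are
$p\in\Fn(\sF\setminus S)$ and $s\in\Fn(S)$ such that
$\bb(p\cup s)\cap\pi^{-1}[Q]\in\sJ$. Since $Q\subseteq Y_p$, the map $\pi$
sends this set onto $Q\cap N_s$, which includes a perfect set. Hence it is not
well-orderable.
\end{proof}

\begin{thm}\label{tri}
Assume $\thry{AD}^++\thry{DC}+V=L(\wp(\R))$ and let $X$ be a set.
\begin{enumerate}
\item $X$ carries an infinite maximal independent family if and only if $X$ is
not linearly orderable.
\item $X$ carries an infinite maximal $\sJ$-independent family for some ideal
$\sJ$ if and only if $X$ is not well-orderable.
\item If $X$ is linearly orderable and $\sF$ is an infinite maximal
$\sJ$-independent family on $X$, then $\sF$ is well-orderable and some member
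of $\sJ$ is not.
\end{enumerate}
\end{thm}
\begin{proof}
Propositions \ref{wo} and \ref{large} give (3), and (3) gives the forward
implications in (1) and (2). If $X$ is not linearly orderable, then $\R/E_0$
injects into $X$ by fact \ref{dich}, and theorem \ref{exists} applies.

If $X$ is not well-orderable, then by fact \ref{dich} we may assume that
$\R\subseteq X$. Let $\sJ$ be the ideal of sets whose intersection with $\R$ is
meagre. The sets $\{r\in\R:r(n)=1\}$, for $n<\omega$, form a $\sJ$-independent
family. It is maximal because every set of reals is meagre or comeagre in some
$N_s$.
\end{proof}

\begin{remark}
On $\Li$, the analogue of $[\kappa]^{<\kappa}$ in these models is the ideal of
linearly orderable sets. By proposition \ref{family}, each boolean combination
of the sets $a_r$ itself carries an infinite maximal independent family, so it
is not linearly orderable. Thus $\{a_r:r\in\R\}$ is also a maximal independent
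family modulo this ideal.
\end{remark}

A space is irresolvable if it is not the union of two disjoint dense sets.

\begin{cor}\label{top}
Assume $\thry{AD}+\thry{DC}$. The Cantor cube $2^\R$ has a dense irresolvable
subspace. For no infinite ordinal $\kappa$ does $2^\kappa$ have one.
\end{cor}
\begin{proof}
Send $x\in\Li$ to the characteristic function of $\{r:x\in a_r\}$. By
proposition \ref{family} the image is dense, and each of its subsets includes
or misses a nonempty relatively open set. This part does not use $\thry{DC}$.

If $X\subseteq2^\kappa$ were dense and irresolvable, then the sets
$\{x\in X:x(\alpha)=1\}$, for $\alpha<\kappa$, would form a maximal
$\{\emptyset\}$-independent family. This contradicts proposition \ref{large}.
\end{proof}

Theorem \ref{tri} settles the existence problem for every set in $L(\R)$ under
$\thry{AD}$. We do not know whether theorem \ref{exists} really needs
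determinacy.

\begin{qstn}
Does any set carry an infinite maximal independent family in Solovay's model
over $L$?
\end{qstn}

Bahrke and Trang observe that under $\thry{AD}$ no infinite family on an
ordinal has all of its countable boolean combinations nonempty. On other sets
there are such families, and in $\thry{ZFC}$ Kunen \cite{kunen} showed that the
existence of a maximal one is equiconsistent with a measurable cardinal.

\begin{qstn}
Assume $\thry{AD}$. Is there an uncountable family on $\R/E_0$ which is maximal
among those whose countable boolean combinations are all nonempty?
\end{qstn}

\end{document}
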